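# Unique normal forms at neutral multipliers from leading monomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gelfreich and Gelfreikh found unique formal normal forms for families of area-preserving maps near a fixed point with multipliers $\pm1$. We give a short, self-contained proof of their five theorems, with some necessary corrections to the printed statements. We choose weights for which the principal part of the Hamiltonian is a single monomial. Existence and uniqueness are then read off from a list of Poisson brackets, with no recurrences to solve.

## 1. Introduction

### The theorem

We work in $\mathbb R[[x,y,\varepsilon]]$ with the bracket $\{f,g\}=f_xg_y-f_yg_x$. Analytic and smooth families are represented by their Taylor series.

A *map* is a pair $\psi=(\psi_1,\psi_2)$ of series that vanish at $x=y=\varepsilon=0$ and have Jacobian $\delta_\psi=\{\psi_1,\psi_2\}=\pm1$. It is *canonical* if $\delta_\psi=1$. Maps form a group under composition at fixed $\varepsilon$. The *linear part* $\Lambda_\psi$ is the derivative in $(x,y)$ at $x=y=\varepsilon=0$.

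We write $\Phi_h$ for the time-one map of $\dot x=h_y$, $\dot y=-h_x$, and $h\simeq\tilde h$ if $h-\tilde h$ depends only on $\varepsilon$. The symbol $O(k)$ denotes terms of degree at least $k$ in $(x,y)$.

After a linear change of determinant $\pm1$, a linear part with eigenvalues in $\{1,-1\}$ is one of $\pm J$, $\pm I$, $\rho$, where
$$J=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad \rho=\begin{pmatrix}-1&0\\0&1\end{pmatrix}.$$
If $\Lambda_F$ is $I$ or $\rho$, define a cubic form $C(x,y)$ by
$$F^2|_{\varepsilon=0}=\mathrm{id}+2(C_y,-C_x)+O(3).$$
Call $F$ *non-degenerate* if $C$ has a simple real linear factor. Equivalently, a linear canonical change brings $C$ to $xy^2+ax^3$, which is the condition used in [6].

**Theorem.** *Let $F$ be a map.*

**(a)** *If $\Lambda_F=J$, then $F$ is canonically conjugate to $\Phi_h$ with*
$$h=\frac{y^2}2+U(x,\varepsilon),\qquad U=\sum_{k\ge1,\ k+3m\ge3}u_{km}x^k\varepsilon^m. \tag{A}$$

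**(b)** *Suppose in addition that $U(x,0)=bx^n+O(n+1)$ with $b\ne0$. Keeping $b$ and $n$, one can make $u_{km}=0$ for all $k\equiv-1\pmod n$. The resulting $U$ is unique up to the substitution $x\mapsto-x$, and is invariant under conjugacies with linear part $I$.*

**(c)** *If $\Lambda_F=-J$, then $F$ is canonically conjugate to $-\Phi_h$, with $h$ as in (A) and $U$ even in $x$. This $h$ is unique.*

**(d)** *If $\Lambda_F=I$ and $F$ is non-degenerate, then $F$ is canonically conjugate to $\Phi_h$ with*
$$h=xy^2+ax^3+\sum_{k\ge1,\ k+3m\ge4}a_{km}x^k\varepsilon^m+y\sum_{k+m\ge1}b_{km}(xy^2)^k\varepsilon^m. \tag{B}$$
*This $h$ is invariant under conjugacies with linear part $I$. Under arbitrary canonical conjugacies, $h$ is unique if $a\ge0$, and there are at most three possible $h$ if $a<0$.*

**(e)** *If $\Lambda_F=\rho$ and $F$ is non-degenerate, then $F$ is canonically conjugate to $\rho\Phi_h$, with $h$ as in (B) and only odd $k$ occurring. This $h$ is unique.*

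*Uniqueness in (b), (c) and (e) holds under conjugacy by arbitrary maps, of either orientation.*

Parts (a)–(e) are Theorems 1–5 of Gelfreich and Gelfreikh [6]. Section 5 lists the corrections to the printed statements and shows why they are needed. In particular, the clause on $\Lambda_F=-I$ in their Theorem 4 is self-contradictory, and we prove a replacement for it.

### Previous work

For a single Hamiltonian, the normal form in (b) is due to Baider and Sanders [3]. Martynchuk and Vũ Ngọc [8] classify such Hamiltonians in the analytic and smooth categories, following Françoise [5]. They use Moser's path method and solve a cohomological equation, whose formal solution is found by a recursion.

The only proof of the whole theorem that I know is the one in [6]. It constructs the Birkhoff normal form and the interpolating Hamiltonian order by order. It then runs three normalising inductions, with three different gradings in the sense of [7]. The principal parts are $y^2/2+bx^3$, $y^2/2+bx^n$ and $xy^2+ax^3$. Each leads to a coupled system of recurrences, and uniqueness needs a further analysis of the kernel.

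### What is new

The contribution is the proof, which rests on three observations.

1. With weights $3$ and $4$ for the two coordinates, the principal part is the monomial $y^2/2$ or $xy^2$. Its bracket with a monomial is a multiple of a monomial, so the recurrences disappear.
2. For $h=y^2/2+U$, the whole further reduction in (b) comes from the identity
$$\Big\{h,\ \int_0^y\big(h-t^2/2\big)^j\,dt\Big\}=U^jU_x .$$
3. With these weights, a canonical map is a Lie series as soon as its linear part is a shear in the appropriate direction. Uniqueness under arbitrary conjugacies therefore reduces to a check on $2\times2$ matrices.

One normalising induction, Lemma 3, serves all five parts. The proof also covers two points that the argument in [6] does not treat: part (c) when $U(x,0)=0$, and conjugacies that are not assumed to be Lie series.

The general tools are classical. Lemmas 1 and 2 are Takens' interpolation [10], obtained through the logarithm and the Jordan decomposition (compare [2, 9]). Lemma 3 is a leading-monomial version of Baider's approach to unique normal forms [1], in the style of standard bases. Monomial Hamiltonian principal parts are studied in [4], and $(y,h)$ are used as coordinates for the cohomological equation in [8]. No result from these papers is assumed below.

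## 2. From maps to Hamiltonians

Give $(x,y)$ the weights $(3,4)$ in parts (a)–(c), and $(4,3)$ in parts (d) and (e). Give $\varepsilon$ any integer weight $e\ge14$.

The *order* of a series $f$ is the least weight of its monomials. Its *initial form* $\operatorname{in}f$ is its part of that weight, with $\operatorname{in}0=0$. If $\operatorname{in}f$ is a nonzero multiple of a monomial $\mu$, we say that $f$ has *leading monomial* $\mu$. The bracket of terms of weights $p$ and $q$ has weight $p+q-7$. Hence $\operatorname{in}\{f,g\}=\{\operatorname{in}f,\operatorname{in}g\}$ whenever the right side is nonzero.

Let $G$ be the set of canonical maps with $\operatorname{in}\phi_1=x$ and $\operatorname{in}\phi_2=y$. Then
$$\operatorname{in}(f\circ\phi)=\operatorname{in}f\qquad(\phi\in G). \tag{1}$$
Both $x$ and $y$ weigh less than $\varepsilon$ and less than every quadratic monomial. So a canonical map lies in $G$ exactly when its linear part is unipotent and triangular: upper for the weights $(3,4)$, lower for $(4,3)$. In particular, $G$ is a group normalised by diagonal linear maps.

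Let $\mathfrak g$ be the space of series of order at least $8$. Neither $G$ nor $\mathfrak g$ depends on $e$. For $\chi\in\mathfrak g$, the operator $L_\chi=\{\cdot,\chi\}$ raises the order and is a derivation of both the product and the bracket. So $e^{L_\chi}$ preserves both, and
$$\Phi_\chi=(e^{L_\chi}x,\ e^{L_\chi}y)\in G,\qquad f\circ\Phi_\chi=e^{L_\chi}f .$$

**Lemma 1.** *Every $\phi\in G$ equals $\Phi_\chi$ for a unique $\chi\in\mathfrak g$ with $\chi(0,0,\varepsilon)=0$. For $h,\tilde h\in\mathfrak g$ and any map $\psi$,*
$$\psi^{-1}\Phi_h\psi=\Phi_{\tilde h}\iff \tilde h\simeq\delta_\psi\,h\circ\psi. \tag{2}$$

*Proof.* Put $Tf=f\circ\phi$. By (1), $T-1$ raises the order, so the series $D=\log T$ converges and raises the order. For fixed $f$ and $g$, every coefficient of
$$e^{tD}(fg)-(e^{tD}f)(e^{tD}g)\qquad\text{and}\qquad\{e^{tD}x,e^{tD}y\}-1$$
is a polynomial in $t$. It vanishes for $t\in\mathbb N$, where $e^{tD}=T^t$, and so it vanishes identically.

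Differentiate at $t=0$. The first identity shows that $D$ is a derivation. Since $D\varepsilon=0$, we have $D=u\partial_x+v\partial_y$. The second identity gives $u_x+v_y=0$. Hence $(u,v)=(\chi_y,-\chi_x)$ for a unique $\chi$ with $\chi(0,0,\varepsilon)=0$. As $D$ raises the order, $\chi\in\mathfrak g$, and $\phi=\Phi_\chi$. Conversely, $\phi=\Phi_\chi$ forces $L_\chi=\log T$, which gives uniqueness.

For (2), put $\Psi f=f\circ\psi$. The left side says that $\Psi e^{L_h}\Psi^{-1}=e^{L_{\tilde h}}$. Conjugation commutes with the series $\exp$ and $\log$, so this is equivalent to $\Psi L_h\Psi^{-1}=L_{\tilde h}$. By the chain rule, $\Psi L_h\Psi^{-1}=\{\cdot,\delta_\psi\,h\circ\psi\}$. ∎

In particular, each element $\Phi_\chi$ of $G$ has exactly one square root in $G$, namely $\Phi_{\chi/2}$.

For $\sigma\in\{I,-I,\rho\}$ put
$$G^\sigma=\{\phi\in G:\phi\sigma=\sigma\phi\},\qquad \mathfrak g^\sigma=\{\chi\in\mathfrak g:\chi\circ\sigma=\delta_\sigma\chi\}.$$
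Thus $\mathfrak g^I=\mathfrak g$, while $\mathfrak g^{-I}$ consists of the series in $\mathfrak g$ even in $(x,y)$, and $\mathfrak g^\rho$ of those odd in $x$. The group $G^\sigma$ acts on $\mathfrak g^\sigma$ by composition. By Lemma 1, $G^\sigma=\{\Phi_\chi:\chi\in\mathfrak g^\sigma\}$.

**Lemma 2.** *Let $F\in\sigma G$, and write $F^2=\Phi_{2g}$ with $g\in\mathfrak g$. There is $Q\in G$ such that $QFQ^{-1}=\sigma\Phi_h$, where $h\in\mathfrak g^\sigma$ and $h\simeq g\circ Q^{-1}$.*

*Proof.* Both $\Phi_g$ and $F\Phi_gF^{-1}$ are square roots of $F^2$ in $G$, so they are equal. Hence $S=F\Phi_g^{-1}\in\sigma G$ is an involution that commutes with $\Phi_g$.

Let $Q\in G$ be the square root of $\sigma S$. Then $(SQS)^2=S\sigma=Q^{-2}$, so $SQS=Q^{-1}$. Therefore $QSQ^{-1}=Q^2S=\sigma$. It follows that $QFQ^{-1}=\sigma\cdot Q\Phi_gQ^{-1}$ and that $Q\Phi_gQ^{-1}\in G^\sigma$. Now apply Lemma 1. ∎

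## 3. Normalisation by leading monomials

For $\chi\in\mathfrak g$ we have
$$h\circ\Phi_\chi-h=\Big(1+\tfrac1{2!}L_\chi+\tfrac1{3!}L_\chi^2+\cdots\Big)\{h,\chi\}.$$
Since $L_\chi$ raises the order, (1) gives
$$\operatorname{in}\big(h\circ\Phi_\chi\circ\phi-h\circ\phi\big)=\operatorname{in}\{h,\chi\}\qquad(\chi\in\mathfrak g,\ \phi\in G). \tag{3}$$
So brackets with the single series $h$ control its whole orbit.

Given a set $M$ of monomials, call a series *$M$-free* if no monomial of $M$ occurs in it.

**Lemma 3.** *Let $h\in\mathfrak g^\sigma$, and let $\mathcal B$ be a set of monomials in $\mathfrak g^\sigma$. For each $\mu\in\mathcal B$, let $\chi_\mu\in\mathfrak g^\sigma$ have leading monomial $\mu$. Suppose that the nonzero brackets $\{h,\chi_\mu\}$ have leading monomials, and that these are pairwise distinct. Let $M$ be the set of them.*

*(i) The orbit $h\circ G^\sigma$ contains an $M$-free series.*

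*(ii) Suppose that $\mathcal B$ contains every monomial of $\mathfrak g^\sigma$. Then the difference of any two series in the orbit has its initial form in the span of $M$. In particular, the $M$-free series in the orbit is unique.*

*Proof.* (i) List $M$ as $\nu_1,\nu_2,\dots$ by non-decreasing weight, and let $\chi_1,\chi_2,\dots$ be the corresponding $\chi_\mu$. Put $\phi^{(0)}=\mathrm{id}$ and $\phi^{(i)}=\Phi_{c_i\chi_i}\circ\phi^{(i-1)}$. By (3), step $i$ changes $h\circ\phi^{(i-1)}$ by $c_i\operatorname{in}\{h,\chi_i\}$ plus terms of higher weight. Choose $c_i$ to cancel the coefficient of $\nu_i$. This leaves the coefficients of $\nu_1,\dots,\nu_{i-1}$ equal to zero.

The $\chi_i$ have distinct leading monomials, so only finitely many have order below a given bound. Hence $\phi^{(i)}$ converges to some $\phi\in G^\sigma$, and $h\circ\phi$ is $M$-free.

(ii) Any two series in the orbit can be written as $h\circ\Phi_\chi\circ\phi$ and $h\circ\phi$, with $\chi\in\mathfrak g^\sigma$. Subtracting initial forms one weight at a time, expand $\chi=\sum c_\mu\chi_\mu$. The nonzero terms of $\{h,\chi\}=\sum c_\mu\{h,\chi_\mu\}$ have distinct leading monomials, so the initial forms of those of least order cannot cancel. Thus $\operatorname{in}\{h,\chi\}$ lies in the span of $M$. Apply (3). ∎

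## 4. Proof of the theorem

Take $\sigma=I$ in (a), (b) and (d), $\sigma=-I$ in (c), and $\sigma=\rho$ in (e). Then $F\in\sigma G$. Let $g$ and $h$ be as in Lemma 2. By (2), we may replace $h$ by any series in its $G^\sigma$-orbit, and we may drop terms that depend only on $\varepsilon$. By (1), all series in the orbit have the same initial form.

### 4.1. The normal forms in (a), (b) and (c)

The linear part of $F^2$ is $J^2$, so $g(x,y,0)=y^2/2+O(3)$. The weight of $y^2$ is $8$, and all the other terms have weight at least $9$. Hence $\operatorname{in}h=\operatorname{in}g=y^2/2$.

Every monomial $\mu\in\mathfrak g$ belongs to exactly one row of the following table.

| $\mu$ | $\chi_\mu$ | leading monomial of $\{h,\chi_\mu\}$ |
|---|---|---|
| $x^{k+1}y^l\varepsilon^m$ | $\mu$ | $x^ky^{l+1}\varepsilon^m$ |
| $y^{2j}\varepsilon^m$ | $h^j\varepsilon^m$ | none: the bracket is zero |
| $y^{2j+1}\varepsilon^m$ | $\varepsilon^m\int_0^y(h-t^2/2)^j\,dt$ | $x^{nj+n-1}\varepsilon^m$ |

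The first row follows from $\{y^2/2,\mu\}=-y\,\partial_x\mu$. It produces every monomial of weight at least $9$ that is divisible by $y$. The second row is immediate. The third row is used only in (b) and is verified there.

**Part (a).** Apply Lemma 3(i) to the first row. An $M$-free series with initial form $y^2/2$ has the form (A), up to terms in $\varepsilon$ alone.

**Part (c).** Here $h$ is even. The monomials of $\mathfrak g^{-I}$ are the even monomials of the first row and all those of the second, and their $\chi_\mu$ are even. Both parts of Lemma 3 therefore apply, with $M$ the set of even monomials of weight at least $9$ divisible by $y$. So the orbit contains exactly one series $y^2/2+U(x,\varepsilon)$, and this series is even.

**Part (b).** Start from $h=y^2/2+U$ as in (a), and take $e>3n$. Then $\operatorname{in}U=bx^n$ and $\operatorname{in}U_x=nbx^{n-1}$. The integral in the third row means $P_j(h,y)$, where
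$$P_j(E,y)=\int_0^y(E-t^2/2)^j\,dt .$$
Its initial form is
$$P_j(y^2/2,y)=2^{-j}y^{2j+1}\int_0^1(1-s^2)^j\,ds\ne0 .$$
Since $\{h,h\}=0$, the chain rule gives
$$\{h,P_j(h,y)\}=(h-y^2/2)^j\,\{h,y\}=U^jU_x .$$
The leading monomial of $U^jU_x$ is $x^{nj+n-1}$. This verifies the third row.

The monomials in the last column are pairwise distinct, so both parts of Lemma 3 apply to the whole table. In the third row, the condition $\mu\in\mathfrak g$ means $(j,m)\ne(0,0)$. That row therefore contributes all $x^k\varepsilon^m$ with $k\equiv-1\pmod n$, except $x^{n-1}$. They all have weight greater than $3n$.

If $y^2/2+V(x,\varepsilon)$ lies in the orbit, then $V-U$ does not involve $y$. By Lemma 3(ii), its order exceeds $3n$. Hence
$$V(x,0)=bx^n+O(n+1). \tag{4}$$
So the unique $M$-free series in the orbit has the form required in (b), up to terms in $\varepsilon$ alone.

### 4.2. The normal forms in (d) and (e)

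Here $g(x,y,0)=C+O(4)$. In (d), make a linear canonical change so that $x$ is a simple factor of $C$. In (e) this already holds. Indeed, $F$ commutes with $F^2$, so (2) gives $C=-C\circ\rho$. Thus $C=\beta xy^2+\alpha x^3$, and non-degeneracy means $\beta\ne0$.

In both cases $C$ is $\beta xy^2$ plus a multiple of $x^2$, with $\beta\neq0$. The substitution $(x,y)\mapsto(\beta x,y/\beta)$ makes $\beta=1$. Apply Lemma 2 in these coordinates. With the weights $(4,3)$, the monomial $xy^2$ has weight $10$, and every other term of $g$ has weight at least $11$. Hence $\operatorname{in}h=xy^2$.

For $\mu=x^ky^l\varepsilon^m\in\mathfrak g^\sigma$ we have
$$\{xy^2,\mu\}=(l-2k)\,y\mu .$$
If $l\ne2k$, take $\chi_\mu=\mu$, so that $\{h,\chi_\mu\}$ has leading monomial $y\mu$. If $l=2k$, take $\chi_\mu=h^k\varepsilon^m$, so that $\{h,\chi_\mu\}=0$. In (e), $k$ is odd and $h$ is odd in $x$, so $\chi_\mu\in\mathfrak g^\rho$ as required.

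Both parts of Lemma 3 apply. The monomials of $\mathfrak g^\sigma$ of weight at least $11$ that lie outside $M$ are those of the forms $x^k\varepsilon^m$ and $y(xy^2)^k\varepsilon^m$. So the unique $M$-free series in the orbit has the form (B), up to terms in $\varepsilon$ alone. In (e) only odd $k$ occur.

### 4.3. Uniqueness under arbitrary conjugacies

Let $h$ and $\tilde h$ be normal forms from the same one of parts (b)–(e). Suppose that a map $\psi$ satisfies
$$\psi^{-1}(\sigma\Phi_h)\psi=\sigma\Phi_{\tilde h}.$$
Squaring and using (2) gives
$$\tilde h\simeq\delta_\psi\,h\circ\psi. \tag{5}$$
By (2) again, $\psi^{-1}\Phi_h\psi=\Phi_{\tilde h}$. Hence $\psi$ commutes with $\sigma$.

Suppose first that $\psi\in G$, as is the case when $\Lambda_\psi=I$. Then $h\circ\psi$ lies in the $G^\sigma$-orbit of $h$. In (b), formula (4) shows that $h$ and $\tilde h$ have the same $n$. Thus in every case $h$ and $\tilde h$ are $M$-free for the same $M$. The set $M$ contains no pure power of $\varepsilon$, so $h\circ\psi$ is also $M$-free. Lemma 3(ii) gives $h\circ\psi=h$, and hence $\tilde h=h$.

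For a general $\psi$, set $\varepsilon=0$ in (5) and compare the terms of lowest degree.

**Parts (b) and (c).** We get $\delta_\psi\,(y\circ\Lambda_\psi)^2=y^2$. Thus $\delta_\psi=1$ and $y\circ\Lambda_\psi=\pm y$, so $\psi$ or $\psi\circ(-I)$ lies in $G$. Replacing $\psi$ by $\psi\circ(-I)$ replaces $\tilde U(x,\varepsilon)$ by $\tilde U(-x,\varepsilon)$, which is again in normal form. Therefore $\tilde U(x,\varepsilon)=U(\pm x,\varepsilon)$. In (c), $U$ is even, so $\tilde U=U$.

**Part (e).** The matrix $\Lambda_\psi$ commutes with $\rho$, so it is $\operatorname{diag}(s,t)$ with $st=\delta_\psi$. The coefficient of $xy^2$ gives $1=\delta_\psi st^2=t$. Hence $\psi$ or $\psi\rho$ lies in $G$. Both maps conjugate $\rho\Phi_h$ to $\rho\Phi_{\tilde h}$, so $\tilde h=h$.

**Part (d).** If a canonical map $\phi$ satisfies $\phi^{-1}F\phi=\Phi_h$, then $C\circ\Lambda_\phi=x(y^2+ax^2)$. So $\Lambda_\phi$ sends the line $x=0$ to the zero line of a simple real factor of $C$. There is one such line if $a\ge0$, and there are three if $a<0$.

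If two normalising maps $\phi$ and $\tilde\phi$ select the same line, then $\psi=\phi^{-1}\tilde\phi$ has linear part $(x,y)\mapsto(sx,\ rx+y/s)$. The coefficient of $xy^2$ in (5) gives $s=1$. Hence $\psi\in G$ and $\tilde h=h$.

This completes the proof of the theorem. ∎

## 5. Corrections to the printed statements

We compare with the arXiv version of [6].

1. **Terms in $\varepsilon$ alone.** These do not affect $\Phi_h$, so their coefficients cannot be invariants. We omit them.

2. **The sign in Theorem 2.** Uniqueness is stated there without the exception $x\mapsto-x$. The exception is needed, because $-I$ conjugates the time-one maps of $y^2/2+x^4+x^5$ and $y^2/2+x^4-x^5$. For odd $n$, fixing $b$ removes the ambiguity.

3. **The position of $\sigma$ in Theorems 3 and 5.** The printed formula is $F=\sigma\phi^{-1}\Phi_h\phi$. It is derived after $F$ has been put in Birkhoff normal form, so that $F$ commutes with $\sigma$. For such $F$, the proof of Lemma 2 gives $S=\sigma$ and $Q=\mathrm{id}$. All our changes of variables then commute with $\sigma$, and we recover the printed formula.

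   For general $F$, the formula must be read as a conjugacy to $\sigma\Phi_h$. Read literally, it fails for $F=-\Phi_{y^2/2+x^3}$. Indeed, by (4) and §4.3, every potential obtained from $y^2/2+x^3$ starts with $\pm x^3$, and so is not even.

4. **The summation ranges in Theorem 5.** The printed ranges include negative powers of $x$ and omit $x^5$. By (e), the term $x^5$ cannot be removed from $xy^2+x^5$. The correct ranges are those in (e).

5. **The case $\Lambda_F=-I$ of Theorem 4.** The printed statement requires $h$ to contain $xy^2$ and also to be even, which is impossible. The following proposition replaces it.

Let $\Lambda_F=-I$, use the weights $(4,3)$, and write $F^2=\Phi_{2g}$. Then $g(x,y,0)=O(3)$. By (2) we have $g\simeq g\circ F$, so the cubic part is even and hence zero.

**Proposition.** *Suppose that the quartic part of $g(x,y,0)$ has a simple real linear factor. Then $F$ is canonically conjugate to $-\Phi_h$, where*
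$$h=\pm xy^3+A_0(x,\varepsilon)+yA_1(x,\varepsilon)+y^2B(xy^3,\varepsilon)$$
*is even in $(x,y)$, $h(x,y,0)=O(4)$, and $h(0,0,\varepsilon)=0$. This $h$ is invariant under conjugacies with linear part $I$.*

*Proof.* By a linear canonical change, make $x$ a simple factor of the quartic and make the coefficient of $xy^3$ equal to $\pm1$. This monomial has weight $13$, and all other terms of $g$ have weight at least $14$. Lemma 2 with $\sigma=-I$ gives an even $h$ with $\operatorname{in}h=\pm xy^3$.

For $\mu=x^ky^l\varepsilon^m\in\mathfrak g^{-I}$ we have $\{xy^3,\mu\}=(l-3k)y^2\mu$. Take $\chi_\mu=\mu$ if $l\ne3k$, and $\chi_\mu=h^k\varepsilon^m$ if $l=3k$. The even monomials of weight at least $14$ outside $M$ have the forms $x^k\varepsilon^m$, $yx^k\varepsilon^m$ and $y^2(xy^3)^k\varepsilon^m$. Lemma 3(i) gives the normal form, and the case $\psi\in G$ of §4.3 gives its invariance. ∎

## References

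[1] A. Baider, *Unique normal forms for vector fields and Hamiltonians*, J. Differential Equations 78 (1989), 33–52.

[2] A. Baider and R. C. Churchill, *The Campbell–Hausdorff group and a polar decomposition of graded algebra automorphisms*, Pacific J. Math. 131 (1988), no. 2.

[3] A. Baider and J. A. Sanders, *Unique normal forms: the nilpotent Hamiltonian case*, J. Differential Equations 92 (1991), 282–304.

[4] V. V. Basov and A. S. Vaganyan, *Generalized normal forms of two-dimensional autonomous systems with a Hamiltonian unperturbed part*, arXiv:1205.6502.

[5] J.-P. Françoise, *Modèle local simultané d'une fonction et d'une forme de volume*, Astérisque 59–60 (1978), 119–130.

[6] V. Gelfreich and N. Gelfreikh, *Unique normal forms for area preserving maps near a fixed point with neutral multipliers*, Regul. Chaotic Dyn. 15 (2010), 300–318; arXiv:0912.2922.

[7] H. Kokubu, H. Oka and D. Wang, *Linear grading function and further reduction of normal forms*, J. Differential Equations 132 (1996), 293–318.

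[8] N. Martynchuk and S. Vũ Ngọc, *On the symplectic geometry of $A_k$ singularities*, arXiv:2305.01814.

[9] J. Ribón, *Embedding smooth and formal diffeomorphisms through the Jordan–Chevalley decomposition*, J. Differential Equations 253 (2012), 3211–3231.

[10] F. Takens, *Forced oscillations and bifurcations*, Comm. Math. Inst. Rijksuniv. Utrecht 3 (1974), 1–59.
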